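\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pt}{\mathbb P^2}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[Complements of sextics]{On algebraic surfaces with the topology of the complement of a sextic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all smooth complex algebraic surfaces that are properly homotopy
equivalent to the complement of a plane sextic with simple singularities.
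With exactly one exception, they are complements of equisingular deformations
of the sextic or of its complex conjugate. We also prove a rigidity theorem for
complements of curves of arbitrary degree, and refine Shimada's lattice to a
complete invariant of the complement of a sextic with simple singularities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All plane curves below are complex, projective and reduced, and they may be
reducible. For a plane curve $C$, we write $U_C:=\Pt\setminus C$, and $\overline C$
for the complex conjugate curve. A \emph{surface} is a smooth connected complex
algebraic surface with its classical topology. It need not be affine or compact.

\begin{definition}
Two plane curves have the same \emph{combinatorial type} if the weighted dual
graphs of their minimal embedded resolutions are isomorphic by a map that
matches the components of the curves. Two curves that are conjugate under an
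automorphism of $\C$ form an \emph{arithmetic Zariski pair} if no
homeomorphism of $\Pt$ takes one to the other.
\end{definition}

Arithmetic Zariski pairs were found in degree $12$ by Artal Bartolo, Carmona
Ruber and Cogolludo Agust\'{\i}n~\cite{ACC2}, and in degree $6$ by
Shimada~\cite{Sh1}. Let $C$ have even degree, and let $\phi:X_C\to\Pt$ be the
minimal resolution of the double plane branched along $C$. Shimada's tool is
the lattice $N_C\subset H_2(X_C)/\mathrm{torsion}$ orthogonal to the components
of $\phi^{-1}(C)$. His main result~\cite[Theorem~2.4]{Sh1} says that $N_C$ is
invariant under homeomorphisms of complements that respect the meridians. It
gave four pairs of sextics in~\cite{Sh1}, and $34$ in~\cite{Sh2}. It does not
separate all conjugate sextics; the type $A_{19}$ is left as a problem
in~\cite[Example~4.5]{Sh1}.

An \emph{$ADE$-sextic} is a sextic whose singularities are all simple. Two
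$ADE$-sextics are \emph{deformation equivalent} if they belong to a connected
equisingular family. Degtyarev~\cite{Deg} described the deformation classes in
terms of lattices, and showed that they are detected by diffeomorphisms of the
pairs $(\Pt,C)$ that are holomorphic near the singular points.

We retain only the proper homotopy type of $U_C$, without meridians or
orientation, and we compare $U_C$ with all algebraic surfaces. The model is
Ramanujam's theorem~\cite{Ram} that a contractible surface which is simply
connected at infinity is the complement of a line. We put
\begin{align*}
C^*&:=\{\,xy(x-y)\,(z^3-xy(x-y))=0\,\}\subset\Pt,\\
V^*&:=\{\,(x,z)\in\C^2 \mid x(x-1)\,(z^3-x^2(x-1)^2)\ne0\,\}.
\end{align*}
The sextic $C^*$ is the Fermat cubic with three concurrent inflectional
tangents, and has type $D_4+3A_5$.

\begin{theorem}\label{thm:A}
For an $ADE$-sextic $C$ and a surface $V$, the following are equivalent.
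\begin{itemize}
\item[(i)] $V$ is properly homotopy equivalent to $U_C$.
\item[(ii)] $V$ is diffeomorphic to $U_C$.
\item[(iii)] Either $V$ is isomorphic to $U_{C'}$ for an $ADE$-sextic $C'$
deformation equivalent to $C$ or to $\overline C$, or $C$ is projectively
equivalent to $C^*$ and $V$ is isomorphic to $V^*$.
\end{itemize}
The surface $V^*$ is not isomorphic to the complement of any $ADE$-sextic.
\end{theorem}

Part of this rigidity holds in every degree.

\begin{theorem}\label{thm:B}
Let $C$ be a plane curve, and let $f:U_C\to V$ be a proper homotopy equivalence
to a surface. Assume one of the following:
\begin{itemize}
\item[(a)] every connected component of $C\setminus\Sing C$ has negative Euler
characteristic;
\item[(b)] $U_C$ is of log general type, and $f$ preserves the orientation.
\end{itemize}
Then $V$ is isomorphic to $U_{C'}$ for a curve $C'$ of the same combinatorial
type as $C$, with $N_{C'}\cong N_C$ if the degree is even.
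In case {\rm(a)}, the map $f$ necessarily preserves the orientation.
\end{theorem}

For an $ADE$-sextic $C$, let $\Lambda_C$ be the lattice $H_2(X_C)$ together with
the action of the covering involution and the unordered family of the classes
of the components of $\phi^{-1}(C)$. It determines $N_C$.

\begin{theorem}\label{thm:C}
For $ADE$-sextics $C$ and $C'$, the following are equivalent.
\begin{itemize}
\item[(i)] $U_C$ and $U_{C'}$ are properly homotopy equivalent.
\item[(ii)] $U_C$ and $U_{C'}$ are diffeomorphic.
\item[(iii)] $\Lambda_C$ and $\Lambda_{C'}$ are isomorphic.
\end{itemize}
If $C$ is irreducible or has only double points, then these conditions hold if
and only if $C'$ is deformation equivalent to $C$ or to $\overline C$.
\end{theorem}

The paper is arranged in the following way. In \S\ref{sec:boundary} we extend
proper homotopy equivalences over the divisors at infinity, and in
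\S\ref{sec:curves} we deduce Theorem~\ref{thm:B}. In \S\ref{sec:sextics} we treat
sextics and equivalences that preserve the orientation. In \S\ref{sec:reverse}
we show that only three $ADE$-sextics admit an equivalence that reverses it,
and finish the proof of Theorem~\ref{thm:A}. Theorem~\ref{thm:C} and its
arithmetic consequences are proved in \S\ref{sec:examples}.

The method of \S\ref{sec:boundary} is Neumann's plumbing calculus~\cite{Neu}.
The argument with cones in Lemma~\ref{lem:match} is the one used by
Popescu-Pampu~\cite{PP} for links of surface singularities. Graph manifolds at
infinity have been applied to plane curves in~\cite{ACM,Shi} and to affine
surfaces in~\cite{PR}. For related rigidity results, see Catanese~\cite{Cat} on
products of curves and Wang~\cite{Wang} on compactifications by a smooth
divisor. The comparison of Chern numbers for the two orientations in
\S\ref{sec:curves} is a logarithmic form of an idea of Beauville~\cite{Bea} and
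Kotschick~\cite{Kot} for compact surfaces.

\section{The boundary of an open surface}\label{sec:boundary}

We begin with notation for plumbing.

A \emph{graph} $\Gamma$ is finite and connected, and may have loops and multiple
edges. Each vertex $i$ has a genus $g_i\ge0$ and a weight $e_i\in\Z$, and each
edge has a sign. Let $P(\Gamma)$ be the oriented $4$-manifold obtained by plumbing
disc bundles of Euler numbers $e_i$ over oriented closed surfaces of genera
$g_i$, and put $M(\Gamma):=\partial P(\Gamma)$. We write $\sigma(\Gamma)$ and
$b_+(\Gamma)$ for the signature and the positive index of $P(\Gamma)$.

A vertex is \emph{principal} if its genus is positive or its valency is at least
$3$. If there is a principal vertex, the rest of $\Gamma$ splits into
\emph{chains} of two kinds. A \emph{twig} starts at a principal vertex and has a
free end. A \emph{bridge} joins two principal vertices, which may coincide; an
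edge between principal vertices counts as an empty bridge. For a chain with
weights $-b_1,\dots,-b_n$, where all $b_i\ge2$, we define reduced fractions by
the Hirzebruch--Jung continued fractions
$$
\alpha/\beta=[b_1,\dots,b_n],\qquad \alpha/\bar\beta=[b_n,\dots,b_1].
$$
Twigs are read starting from the principal vertex. For an empty bridge we put
$\alpha=1$ and $\beta=\bar\beta=0$.

Suppose that $\Gamma$ has a principal vertex and that all weights on its twigs
are $\le-2$. For a principal vertex $v$ we put
$$
x_v:=2g_v-2+\val(v)-\sum_{\text{twigs at }v}\frac1\alpha,
$$
and we put
$$
\Psi(\Gamma):=3\sigma(\Gamma)-\sum_i e_i+\sum_{\text{twigs}}\frac{\bar\beta}{\alpha}.
$$
The manifold $M(\Gamma)$ is the union of one copy of $T^2\times[0,1]$ for each
bridge and one Seifert manifold $M_v$ for each principal vertex. The base of
$M_v$ is an orientable orbifold of Euler characteristic $-x_v$, with a cone point
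of order $\alpha$ for each twig. If $M_v$ has boundary, then the boundary is
incompressible and $x_v\ge0$. In this case $x_v=0$ only if the base is the disc
$D(2,2)$ with two cone points of order $2$. Then $M_v$ has a second fibration,
over the M\"obius band.

\begin{definition}
A graph is \emph{reduced} if all non-principal vertices have weight $\le-2$. A
reduced graph is \emph{regular} if $x_v>0$ for some principal vertex $v$ and if,
whenever $x_v=0$, the second fibration of $M_v$ does not match the fibration of
the adjacent piece.
\end{definition}

We use the following facts; see \cite[Chapters 1 and 2]{AFW} and
\cite[\S3]{Sco}. A homotopy equivalence between closed orientable aspherical
$3$-manifolds is homotopic to a homeomorphism. The JSJ decomposition is unique
up to isotopy, and is obtained from a decomposition as above by deleting the
tori along which fibrations can be matched. A homeomorphism between Seifert
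manifolds over hyperbolic orbifolds, or over $D(2,2)$, is homotopic to a
fibre-preserving one, and is isotopic to one if the boundary is non-empty.

In a reduced graph, the fibres on the two sides of a bridge have intersection
number $\pm\alpha\ne0$. So for a regular graph the $M_v$ are the JSJ pieces, and
$M(\Gamma)$ has the following property.
\begin{itemize}
\item[(R)] The manifold is aspherical, its fundamental group is not virtually
solvable, and no JSJ piece is fibred over a non-orientable hyperbolic orbifold.
\end{itemize}
Conversely, a reduced graph whose manifold satisfies (R) is regular. Indeed, a
graph without principal vertices, or a reduced graph with all $x_v\le0$, gives a
virtually solvable group. In the remaining cases, a matching second fibration
gives a non-orientable hyperbolic base.

For regular $\Gamma$, let $\widehat P(\Gamma)$ be the rational homology manifold
obtained from $P(\Gamma)$ by collapsing each chain to a point. Let
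$S_v\subset\widehat P(\Gamma)$ be the image of the zero section of the principal
vertex $v$. The chains are negative definite, so $\widehat P(\Gamma)$ has positive
index $b_+(\Gamma)$.

\begin{lemma}\label{lem:match}
Let $\Gamma$ and $\Gamma'$ be regular. Every homotopy equivalence
$M(\Gamma)\to M(\Gamma')$ is homotopic to a homeomorphism $\psi$ that matches the
principal vertices, preserves the numbers $x_v$, and has the following
properties.
\begin{itemize}
\item[(1)] If $\psi$ preserves the orientation, it extends to a homeomorphism
$P(\Gamma)\to P(\Gamma')$ that maps zero sections onto zero sections. If all edges
of both graphs are positive, then the graphs are isomorphic, and the
orientations of the zero sections are all preserved or all reversed.
\item[(2)] If $\psi$ reverses the orientation, then $\Psi(\Gamma')=-\Psi(\Gamma)$,
and $\psi$ extends to a homeomorphism $\widehat P(\Gamma)\to\widehat P(\Gamma')$ that
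maps $S_v$ to $\varepsilon_vS'_v$, where $\varepsilon_v=\pm1$. If all edges of both
graphs are positive, then $\varepsilon_v=-\varepsilon_w$ whenever a bridge joins
$v$ and $w$.
\end{itemize}
\end{lemma}

\begin{proof}
By the facts above, we may take $\psi$ to be fibre-preserving on the pieces. It
then matches the singular fibres. After an isotopy, it maps the solid tori of
the twigs and the thickened tori of the bridges to the corresponding ones, and
is linear on them.

Take a chain starting at $v$, and orient its zero sections so that the edges
leading to them are positive. In $H_1(T^2)\cong\Z^2$, let $u_0$ be the fibre of
$v$, and let $u_1,\dots,u_n$ be the fibres of the vertices of the chain. Let
$u_{n+1}$ be the fibre at the far end for a bridge, and the class killed in the
solid torus for a twig. With a suitable sign of $u_{n+1}$, we have
$u_{i-1}+u_{i+1}=b_iu_i$, and all the pairs $(u_i,u_{i+1})$ are bases defining
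the same orientation of $T^2$. This orientation depends only on that of
$M(\Gamma)$ and on the side from which the chain is entered. Since $b_i\ge2$, the
$u_i$ are exactly the lattice points on the bounded edges of the convex hull of
the non-zero lattice points in the cone spanned by $u_0$ and $u_{n+1}$.
We have
\begin{equation}\label{eq:cone}
\psi(u_0)=\epsilon u'_0,\qquad \psi(u_{n+1})=(\deg\psi)\,\epsilon u'_{n'+1}
\qquad(\epsilon=\pm1).
\end{equation}

Suppose that $\deg\psi=1$. Then $\epsilon\psi$ maps the cone onto the cone, so
$n=n'$ and $\psi(u_i)=\epsilon u_i'$ for all $i$. Now $P(\Gamma)$ is the mapping
cylinder of the map from $M(\Gamma)$ to the union of the zero sections that
collapses the fibres and one torus for each edge. After reparametrizing the
intervals, $\psi$ is compatible with these maps, and so it extends. If all edges
are positive, \eqref{eq:cone} shows that $\epsilon$ is the same at both ends of
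every bridge. This proves (1).

Suppose that $\deg\psi=-1$. The same description by mapping cylinders gives the
extension to $\widehat P(\Gamma)$, and \eqref{eq:cone} gives the assertion on
signs. The two cones are now supplementary. Hence $\alpha'=\alpha$, and for a
non-empty chain
$$
\beta'=\alpha-\beta,\quad \bar\beta'=\alpha-\bar\beta,\quad
\sum(b_i-1)=\sum(b'_j-1)=n+n'-1
$$
by Riemenschneider's duality (see \cite{PP}). It follows that the number
$\varphi:=\sum(b_i-3)+(\beta+\bar\beta)/\alpha$ attached to a chain changes sign.

Put $e_v^*:=e_v+\sum\beta/\alpha$, where the sum is over the ends of chains at
$v$, each chain being read from that end. This is the Euler number of the closed
Seifert manifold obtained by filling $M_v$ along the fibres of the adjacent
pieces, so it also changes sign. By the definitions,
$$
\Psi(\Gamma)=3\sigma(\widehat P(\Gamma))-\sum_ve^*_v+\sum_{\text{chains}}\varphi .
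$$
Therefore $\Psi(\Gamma')=-\Psi(\Gamma)$.
\end{proof}

A \emph{completion} of a surface $U$ with one end is a smooth projective surface
$Y$ with a reduced divisor $D$ such that $U=Y\setminus D$ and $D$ has only
ordinary double points. The divisor $D$ is connected. Its dual graph $\Gamma$ has
positive edges, and $e_i$ is the degree of the normal bundle of the
normalization of the component $D_i$. We have $Y=W\cup P(\Gamma)$, where the
\emph{exterior} $W$ is a compact manifold whose interior is diffeomorphic to
$U$. The Hodge index theorem gives $b_+(\Gamma)\le1$. A completion is
\emph{minimal} if no non-principal component of $D$ is a $(-1)$-curve. Every
completion can be contracted to a minimal one.

\begin{lemma}\label{lem:reduce}
Let $\Gamma$ be the graph of a minimal completion. Suppose that $M(\Gamma)$
satisfies {\rm(R)} and that $\Gamma$ is not reduced. Then
$M(\Gamma)\cong M(\Gamma^0)$ as oriented manifolds for a regular graph $\Gamma^0$
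with $b_+(\Gamma^0)=0$. Moreover, one of the following holds:
\begin{itemize}
\item[(1)] $b_1(M(\Gamma))=0$;
\item[(2)] all weights on the twigs of $\Gamma$ are $\le-2$, some weight on a
bridge is $\ge0$, and $\Psi(\Gamma^0)=\Psi(\Gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the moves of \cite[Proposition~2.1]{Neu}, which preserve the oriented
boundary. By (R), there is a principal vertex. By minimality, some chain has a
vertex of weight $\ge0$. Blowing up adjacent edges, we make this weight $0$.

Suppose first that the chain can be chosen to be a twig. An elementary
transformation at a vertex of weight $0$ and valency $2$ raises the weight of one
neighbour and lowers that of the other. So we can move the weight $0$ step by
step to the free end. The last component is then a fibre of a
$\mathbb P^1$-fibration. Delete it and its neighbour, and let $\Gamma_j$ be the
connected components of what remains. By the splitting move, $M(\Gamma)$ is the
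connected sum of the $M(\Gamma_j)$ and of copies of $S^1\times S^2$. By (R), it
equals one $M(\Gamma_j)$. The curves of $\Gamma_j$ lie in a fibre. They do not
fill it, since a full fibre gives $S^1\times S^2$. Thus $\Gamma_j$ is a negative
definite tree of rational curves. Hence (1) holds, and blowing down yields
$\Gamma^0$.

Suppose next that all weights on twigs are $\le-2$. The vertex of weight $0$ then
lies on a bridge; let $a$ and $b$ be its neighbours. If $a=b$, then $a$ is
principal with $x_a>0$. Both edges are positive, so the fibration of $M_a$ closes
up across the bridge with its orientation reversed. The base becomes
non-orientable, which contradicts (R).

So $a\ne b$. We delete the vertex of weight $0$ and merge $a$ and $b$, adding
their weights and genera and adjusting the signs of edges. This move removes a
unimodular summand of signature $(1,1)$ from the intersection form, and does not
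change $\sum e_i$. The new graph is therefore negative semidefinite. We now
repeat two moves on its bridges.
\begin{itemize}
\item A vertex of weight $-1$ is blown down. This raises $\sigma$ by $1$ and
$\sum e_i$ by $3$.
\item A vertex of weight $0$ lies in the radical, so its two edges go to the same
vertex and have opposite signs. We delete it and raise the genus of that vertex
by $1$. This changes neither $\sigma$ nor $\sum e_i$.
\end{itemize}
The number of vertices decreases, so we reach a reduced negative semidefinite
graph $\Gamma^0$, which is regular by (R). No move in this case, including the
initial blow-ups, has changed the twigs or the number $3\sigma-\sum e_i$. Hence
(2) holds.
\end{proof}

Let $(Y,D)$ be a completion of $U$ for which $\Psi(\Gamma)$ is defined. Let
$\Theta$ be the $\Q$-divisor supported on the twigs such that
$$
L:=K_Y+D+\Theta
$$
is orthogonal to all components of the twigs. Adjunction gives
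$(K_Y+D)\cdot D_i=2g_i-2+\val(i)$. Thus $\Theta$ has intersection number $1$ with
the last component of each twig and $0$ with the others. Its coefficients lie
between $-1$ and $0$, and the first and last on each twig are $-1/\alpha$ and
$-\bar\beta/\alpha$. Consequently $L$ is orthogonal to all chains, and
$L\cdot D_v=x_v$ for principal $v$.

\begin{lemma}\label{lem:noether}
We have $L^2=2\chi(U)+3\sigma(W)+\Psi(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of edges. Then $(K_Y+D)\cdot D=\nu-\chi(D)$ and
$D^2=\sum e_i+2\nu$. From $K_Y^2=2\chi(Y)+3\sigma(Y)$ we get
$$
(K_Y+D)^2=2\chi(U)+3\sigma(Y)-\sum e_i .
$$
Now use $\sigma(Y)=\sigma(W)+\sigma(\Gamma)$, $L^2=(K_Y+D)^2-\Theta^2$ and
$\Theta^2=-\sum\bar\beta/\alpha$.
\end{proof}

\begin{lemma}\label{lem:general}
The graph of a minimal completion of an affine surface of log general type is
regular.
\end{lemma}

\begin{proof}
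The divisor $D$ supports an effective ample divisor $A$ by~\cite{Goo}. The big
class $K_Y+D$ is positive on every non-zero nef class. From $(K_Y+D)\cdot A>0$
we see that there is a principal vertex. A non-principal component of weight
$\ge0$ would be nef with $(K_Y+D)\cdot D_i\le0$, so the graph is reduced. The
class $L$ is big, being the pull-back of the image of $K_Y+D$ under the
contraction of the twigs. Hence $L\cdot A>0$, and some $x_v$ is positive.

Suppose that $x_v=0$, and let $T_1,T_2$ be the twigs at $v$. If $e_v\ge-1$, then
$T_1+2D_v+T_2$ is nef and orthogonal to $K_Y+D$, which is impossible. So
$e_v\le-2$. Use the notation of Lemma~\ref{lem:match} for the bridge at $v$. The
fibre of the second fibration of $M_v$ is the primitive class $u_1+(e_v+1)u_0$
that becomes torsion in $H_1(M_v)$. It is not parallel to
$u_{n+1}=\alpha u_1-\beta u_0$, because $0\le\beta<\alpha$.
\end{proof}

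Let $U$ have a completion with regular graph $\Gamma$, and let $f:U\to V$ be a
proper homotopy equivalence to a surface. Then $V$ has one end. Choose a minimal
completion $(Y',D')$ of $V$, with graph $\Gamma'$ and exterior $W'$. Straightening
$f$, its inverse and the homotopies along the collars, we obtain a homotopy
equivalence of pairs $(W,M(\Gamma))\to(W',M(\Gamma'))$. We say that $f$
\emph{preserves} or \emph{reverses the orientation} according as its degree is
$1$ or $-1$. The manifold $M(\Gamma')$ is homeomorphic to $M(\Gamma)$, so it
satisfies (R). We put $\Gamma^0:=\Gamma'$ if $\Gamma'$ is reduced. Otherwise we let
$\Gamma^0$ be the graph obtained from $\Gamma'$ by Lemma~\ref{lem:reduce}.

\begin{theorem}\label{thm:extend}
In this situation, suppose that $U$ is affine and that $f$ preserves the
orientation. Then $\Gamma'\cong\Gamma$, and $f$ is properly homotopic to the
restriction of a homotopy equivalence $\bar f:Y\to Y'$ that maps $W$ to $W'$ and
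maps $(P(\Gamma),D)$ homeomorphically onto $(P(\Gamma'),D')$. The orientations of
the components of $D$ are all preserved or all reversed. The same holds after
blowing up corresponding double points of $D$ and $D'$.
\end{theorem}

\begin{proof}
Since $U$ is affine, $b_+(\Gamma)=1$. By Lemma~\ref{lem:match}(1) we have
$b_+(\Gamma^0)=1$, so $\Gamma'$ is reduced. Deform $f$ so that it equals $\psi$ on
$M(\Gamma)$, and glue it to the extension of $\psi$. The resulting map is a
homotopy equivalence on $W$, on $P(\Gamma)$ and on their intersection, and hence
on $Y$. Blowing up a double point inserts the class $u_i+u_{i+1}$ between $u_i$
and $u_{i+1}$, and $\psi$ respects this class too.
\end{proof}

\section{Plane curves of arbitrary degree}\label{sec:curves}

Let $C$ be a plane curve of degree $d$. Let $\pi:Y\to\Pt$ be the shortest
sequence of blow-ups for which $D:=\pi^{-1}(C)$ has only ordinary double points.
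Thus the nodes of $C$ are not blown up. Every exceptional $(-1)$-curve is
principal, so there is a principal vertex over each singular point other than a
node. We write $\Gamma$ for the graph of $D$, $H$ for the pull-back of a line, and
$\chi:=\chi(U_C)$.

When $\Gamma$ is regular, let $Z=W\cup\widehat P(\Gamma)$ be the normal projective
surface obtained by contracting the chains. We identify $H_2(Z,\Q)$ with the
orthogonal complement of the chains in $H_2(Y,\Q)$. It contains $L$. It is
spanned by the curves $S_v$, and its positive index is $1$.

\begin{proposition}\label{prop:reverse}
Suppose that $\Gamma$ is regular, and that a proper homotopy equivalence
$f:U_C\to V$ to a surface reverses the orientation. Then $b_2(Z)\le2$.
\begin{itemize}
\item[(1)] If $b_2(Z)=1$, then $b_1(M(\Gamma))=0$ or $U_C$ is not of log general
type.
\item[(2)] If $b_2(Z)=2$, then the principal vertices split into two sets
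$I_+$ and $I_-$ such that every bridge joins $I_+$ to $I_-$. Moreover,
$L=L_++L_-$ in $H_2(Z,\Q)$, where
$$
L_\pm\cdot S_v=x_v\ \ (v\in I_\pm),\qquad L_\pm\cdot S_v=0\ \ (v\in I_\mp),
\qquad L_+\cdot L_-=\chi .
$$
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:match}(2), we have $b_2(Z)-1=b_+(\Gamma^0)\le1$. The components
of $D$ span $H_2(Y,\Q)$, so the intersection forms of $W$ and $W'$ vanish. Suppose
that $\Gamma'$ is reduced or is as in Lemma~\ref{lem:reduce}(2). Then the class
$L'$ on $Y'$ is defined, and Lemmas~\ref{lem:match}(2) and~\ref{lem:noether} give
\begin{equation}\label{eq:four}
L^2+L'^2=4\chi .
\end{equation}

Suppose that $\Gamma'$ is not reduced. Then $b_2(Z)=1$. Assume, contrary to (1),
that $b_1(M(\Gamma))>0$ and that $U_C$ is of log general type. By
Lemma~\ref{lem:reduce}(2), the class $L'$ is orthogonal to a curve of
non-negative square. The Hodge index theorem gives $L'^2\le0$, and so
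$L^2\ge4\chi$. On the other hand, $(Z,\sum S_v)$ is log canonical, and
$K_Z+\sum S_v=L$ is ample. For such a pair, with reduced boundary containing all
singular points, the logarithmic Bogomolov--Miyaoka--Yau
inequality~\cite[Theorem~0.1]{Lan} reads $L^2\le3\chi$. Since $L^2>0$, this is a
contradiction.

Suppose that $\Gamma'$ is reduced, and let $Z'$ be obtained from $Y'$ by
contracting the chains. By Lemma~\ref{lem:match}(2), the map $f$ extends to a
homotopy equivalence $\hat f:Z\to Z'$ of degree $-1$. The intersection form of
$Z'$ takes positive values, so $b_2(Z)=2$. Put
$I_\pm:=\{v\mid\varepsilon_v=\pm1\}$, and define $L^*$ by $\hat f_*L^*=-L'$. Then
$L^*\cdot S_v=\varepsilon_vx_v$ and $(L^*)^2=-L'^2$. By \eqref{eq:four}, the classes
$L_\pm:=(L\pm L^*)/2$ have the required properties.
\end{proof}

\begin{proposition}\label{prop:a}
If $C$ satisfies condition {\rm(a)} of Theorem~\ref{thm:B}, then $\Gamma$ is
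regular, and every proper homotopy equivalence from $U_C$ to a surface preserves
the orientation.
\end{proposition}

\begin{proof}
Each component $C_i$ of $C$ is principal and carries no twig, and
$x_i=-\chi(C_i\setminus\Sing C)>0$. All chains are exceptional, and $\Gamma$ is
reduced. An exceptional vertex with $x_v=0$ would carry two twigs $T_1,T_2$, each
a single $(-2)$-curve. Then $(T_1+T_2)/2$ would lie in the dual of the lattice of
exceptional curves, although that lattice is unimodular. So $\Gamma$ is regular.

Suppose that some equivalence reverses the orientation. The number of exceptional
principal vertices is $b_2(Z)-1\le1$. If it is $0$, then $C$ is smooth or nodal.
By (a), we have $d\ge4$, and $\Gamma$ has a cycle or a vertex of positive genus.
Thus $U_C$ is of log general type and $b_1(M(\Gamma))>0$, contrary to
Proposition~\ref{prop:reverse}(1).

So there is exactly one exceptional principal vertex, say in $I_+$. The class
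$L_-$ is orthogonal to all exceptional curves, so $L_-=\lambda H$. Since $I_-$ is
not empty, $\lambda>0$. Hence every $C_i$ belongs to $I_-$, and
$x_i=\lambda\deg C_i$. No bridge joins two vertices of $I_-$, so $C$ has no nodes,
and therefore has exactly one singular point. This gives
$\chi=2+\sum x_i=2+\lambda d$. But
$$
\chi=L_-\cdot(L-L_-)=\lambda(d-3)-\lambda^2,
$$
which is smaller.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Contract $(Y,D)$ to a minimal completion. By Lemma~\ref{lem:general} and
Proposition~\ref{prop:a}, Theorem~\ref{thm:extend} applies to it. We undo the
contractions, and blow up the completion of $V$ at points of the corresponding
components. This gives a completion $(Y',D')$ of $V$ with graph $\Gamma$ and with
$b_2(Y')=b_2(Y)$.

The components of $D'$ that correspond to exceptional curves of $\pi$ can be
contracted one after another. We obtain a smooth projective surface with $b_2=1$,
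in which $V$ is the complement of a curve $C'$. The graph determines the
intersection numbers of the canonical class with the components of $C'$, so these
numbers are negative. The surface is therefore $\Pt$, and $C'$ has the
combinatorial type of $C$.

In $H_1$, the meridian of a blown-up point is the sum of the meridians of the
branches through it. Hence $f$ maps the classes of the meridians of $C$ to those
of $C'$, up to sign. For even $d$, it thus lifts to a proper homotopy equivalence
of degree $1$ between the double coverings $\widetilde U_C$ and
$\widetilde U_{C'}$. By the proof of \cite[Theorem~2.4]{Sh1}, the lattice $N_C$ is
the quotient of $H_2(\widetilde U_C)$ by the classes coming from infinity, modulo
torsion, with the intersection pairing. The lifted map preserves these data.
\end{proof}

\begin{corollary}
Let $C$ be a plane curve of degree $\ge4$ without rational components, and let
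$C''$ be any plane curve such that $U_{C''}$ is properly homotopy equivalent to
$U_C$. Then $C''$ has the combinatorial type of $C$, and $N_{C''}\cong N_C$ if the
degree is even.
\end{corollary}

\begin{proof}
Condition (a) holds, so we have an isomorphism $U_{C'}\cong U_{C''}$ with $C'$ as
in Theorem~\ref{thm:B}. A birational map of $\Pt$ can contract only rational
curves. So this one contracts no curve, and it is linear.
\end{proof}

\begin{remark}
Theorem~\ref{thm:B} needs some hypothesis: by a well-known example of Serre, the
complement of a triangle is biholomorphic to a non-affine surface. When (a)
fails, we classify the equivalences that reverse the orientation only for
$ADE$-sextics.
\end{remark}

\section{Sextics with simple singularities}\label{sec:sextics}

From now on, $C$ is an $ADE$-sextic of total Milnor number $\mu$. Then $X_C$ is a
$K3$ surface, $\mu\le19$, and
$$
\chi=21-\mu\ge2 .
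$$
Define an integral divisor $B\sim-2K_Y$, supported on $D$, by
$$
K_Y+\tfrac12B=\pi^*(K_{\Pt}+\tfrac12C).
$$
The components of $C$ have coefficient $1$ in $B$. The pair $(\Pt,\frac12C)$ is
Kawamata log terminal, because the double plane has only rational double points.
So all coefficients of $B$ are at most $1$, and this remains true on any further
blow-up.

The following is read off from the standard resolutions. Over each singular point
$p$ other than a node, there is exactly one principal curve $E_p$. It is rational
of valency $3$, so $x_p:=x_{E_p}\le1$. Its coefficient $c_p$ in $B$ is $0$ for
$A_{2n-1}$ and $D_{2n+1}$, and is $1$ for $D_{2n}$ and $E_7$. These are all the
types with more than one branch.

\begin{lemma}\label{lem:sextic}
The surface $U_C$ is of log general type, $\Gamma$ is regular, and
$b_1(M(\Gamma))>0$.
\end{lemma}

\begin{proof}
The divisor $D-\frac12B\equiv K_Y+D$ has positive coefficients on all components
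of $D$, so it is big. Let $C_i$ be a non-principal component of $C$. Then
$B\cdot C_i=-2K_Y\cdot C_i=4+2e_i$, while $B\cdot C_i\le e_i+2$. Hence $e_i\le-2$.
So $(Y,D)$ is minimal, and Lemma~\ref{lem:general} applies. Since $\chi\ge2$, we
have $b_2(W)>0$. The intersection form of $W$ vanishes, so $H_2(M(\Gamma),\Q)$
maps onto $H_2(W,\Q)$.
\end{proof}

Let $h\in H_2(X_C)$ be the pull-back of a line, and let $\Phi_C$ be the set of
classes of the curves contracted by $\phi$. The triple $(H_2(X_C),h,\Phi_C)$ is the
\emph{homological type} of $C$. We use the following theorem of
Degtyarev~\cite{Deg}; see also \cite[\S3]{Sh1}.

\begin{theorem}\label{thm:Deg}
Two $ADE$-sextics $C$ and $C'$ have isomorphic homological types if and only if
$C'$ is deformation equivalent to $C$ or to $\overline C$.
\end{theorem}

\begin{proposition}\label{prop:plus}
If a proper homotopy equivalence $f:U_C\to V$ to a surface preserves the
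orientation, then $V\cong U_{C'}$ for an $ADE$-sextic $C'$ deformation equivalent
to $C$ or to $\overline C$.
\end{proposition}

\begin{proof}
Let $\bar f:(Y,D)\to(Y',D')$ be given by Theorem~\ref{thm:extend}. By the proof of
Theorem~\ref{thm:B}, the pair $(Y',D')$ is the resolution of a sextic $C'$ of the
same combinatorial type, and $\bar f$ matches the exceptional curves. Complex
conjugation preserves the orientation of a surface and reverses that of a curve.
Replacing $V$ by its conjugate if necessary, we may thus assume that $\bar f$
preserves the orientations of the components of $D$.

Corresponding components have the same multiplicities in the total transforms of
$C$ and $C'$. On both sides, blow up the double points at which two branches of
odd multiplicity meet. The components of odd multiplicity become smooth and
disjoint. Let $\widetilde Y$ and $\widetilde Y'$ be the smooth double coverings
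branched along them. Since $\bar f$ respects the meridians, it lifts to a map
$\widetilde Y\to\widetilde Y'$ that is a homotopy equivalence over the exterior and
a homeomorphism over the plumbing. We get an isometry
$H_2(\widetilde Y)\to H_2(\widetilde Y')$ that matches the classes of the curves
over $D$ with those of the curves over $D'$.

The surface $X_C$ is obtained from $\widetilde Y$ by successively contracting the
$(-1)$-curves over $\Sing C$, and corresponding curves are contracted on the two
sides. The lattice $H_2(X_C)$ is the orthogonal complement of the contracted
curves, and the class of a surviving curve is its orthogonal projection. Finally,
$6h$ is the class of the pull-back of $C$. So the homological types are
isomorphic, and Theorem~\ref{thm:Deg} applies.
\end{proof}

\section{Equivalences that reverse the orientation}\label{sec:reverse}

\begin{proposition}\label{prop:three}
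Suppose that a proper homotopy equivalence from $U_C$ to a surface reverses the
orientation. Then the $ADE$-sextic $C$ is projectively equivalent to $C^*$ or to
one of
$$
C^\dagger:=\{xy(x-y)(z^3-xy^2)=0\},\qquad
C^\ddagger:=\{xy(x-y)\,z\,(z^2-xy)=0\}.
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sextic}, we are in case (2) of Proposition~\ref{prop:reverse}.
Let $r$ be the number of components of $C$, let $t$ be the number of those that
are not principal, and let $s$ be the number of singular points other than nodes.
From $2=b_2(Z)=1+s-t$ we obtain
$$
t=s-1,\qquad |I_+|+|I_-|=r+1 .
$$
By Proposition~\ref{prop:a}, we have $t\ge1$. If $r=1$, then $s=2$, and $C$ is
rational with only two branches through singular points. Then $C$ is cuspidal and
$\mu=20$, which is impossible. So $r\ge2$, and by symmetry we may assume that
$|I_-|\ge2$.

Since $\chi>0$, both $L_+$ and $L_-$ are non-zero, and $I_+$ is not empty. The
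curves $S_v$ with $v\in I_\mp$ lie on the line $L_\pm^\perp$ in $H_2(Z,\Q)$. These
two lines are distinct, because the $S_v$ span. The curves $S_v$ with $v\in I_-$
are disjoint and numerically proportional, so they have square $0$. As $Y$ is
rational, their pull-backs define a fibration $\varpi_-:Y\to\mathbb P^1$ with
connected fibres. For each $v\in I_-$, the curve $D_v$ together with the adjacent
chains is the support of a fibre. We call these fibres \emph{special}. The
horizontal components of $D$ are exactly those in $I_+$.

The fibres of $\varpi_-$ form a pencil on $\Pt$. Its base points are the points $p$
with $E_p\in I_+$, and there is at least one. Every special fibre contains a
component of $C$. Let $F$ be a general fibre. The class $L_+$ is orthogonal to $F$,
and hence is a multiple of $F$. So $\chi=L_+\cdot L$, and for every base point $p$
we have
\begin{equation}\label{eq:key}
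\chi=x_p\,\frac{L\cdot F}{E_p\cdot F},\qquad L\cdot F=2g(F)-2+D\cdot F .
\end{equation}

\smallskip
\emph{Case 1: $|I_+|=1$.} Then $I_+=\{E_p\}$, and each of the $r$ special fibres
contains exactly one component of $C$. So distinct components meet only at $p$. A
line or a conic in $C$ would be the end of a twig at $E_p$, and such a twig lies in
no special fibre. Hence $C$ consists of two cubics, and these span the pencil. Then
$g(F)\le1$ and $D\cdot F=E_p\cdot F$. Now \eqref{eq:key} gives $\chi\le1$, a
contradiction.

\smallskip
\emph{Case 2: $|I_+|\ge2$.} Then $I_+$ also defines a pencil. Let $s_\pm$ be the
number of exceptional vertices in $I_\pm$. Both pencils have base points, so
$s_\pm\ge1$. For $v\in I_+$ and $w\in I_-$ we have $S_v\cdot S_w>0$, so a bridge
joins $v$ and $w$. A bridge between two exceptional principal vertices contains a
component of $C$. Therefore
$$
s_+s_-\le t=s_++s_--1 .
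$$
By symmetry we may assume that $s_+=1$. Let $p$ be the base point of $\varpi_-$,
and let $q_1,\dots,q_t$ be the other singular points that are not nodes. For each
$j$, one non-principal component of $C$ lies on a bridge from $E_p$ to $E_{q_j}$,
and there are no other non-principal components.

Thus each special fibre of $\varpi_-$ contains exactly one component of $C$. Call
these components $C_1,\dots,C_m$, and their degrees $d_1,\dots,d_m$. They pass
through $p$, and no two of them meet elsewhere. Hence $m$ is $2$ or $3$. The rest of
$C$ is the union $R\ne\emptyset$ of the components in $I_+$. No bridge joins two
vertices of $I_+$. So $p\notin R$, and $R$ is smooth outside the points $q_j$.

The point $p$ has at least two branches, so $c_p\ge0$. We have
$$
4-4g(F)=B\cdot F=\deg R\cdot\deg\pi(F)+c_p\,E_p\cdot F>0 .
$$
Hence $g(F)=0$ and
\begin{equation}\label{eq:BF}
\deg R\cdot\deg\pi(F)+c_p\,E_p\cdot F=4 .
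\end{equation}
Note that $\deg\pi(F)$ is a common multiple of the $d_i$.

Suppose that $m=2$ and $d_1\le d_2$. Since $p$ is not a node, $(d_1,d_2)\ne(1,1)$.
By \eqref{eq:BF}, the pair $(d_1,d_2)$ is $(2,2)$ or $(1,4)$, with
$\deg\pi(F)=d_2$ and $c_p=0$. The local intersection number of $C_1$ and $C_2$ at
$p$ is $4$, so $p$ has type $A_7$, and $x_p=3/4$. The member $C_2$ of the pencil is
smooth at $p$, so $E_p\cdot F=1$ and $L\cdot F=3$. Then \eqref{eq:key} gives
$\chi=9/4$, which is absurd.

So $m=3$, and $p$ has type $D_{2n}$. One branch at $p$ is transversal to the other
two. By B\'ezout's theorem, $C_1,C_2,C_3$ are lines. Hence $R$ is a cubic and
$\pi(F)$ is a line. We have $x_p=1$ and $L\cdot F=2$, so $\chi=2$ and $\mu=19$.

Each of the $t$ non-principal lines meets $R$ only at its point $q_j$. The other
$3-t$ lines meet $R$ transversally. Choose coordinates with $p=(0:0:1)$ and
$$
R=\{z^3+a(x,y)z+b(x,y)=0\},\qquad \deg a=2,\quad\deg b=3 .
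$$
According as $R$ is smooth, nodal or cuspidal at $q_j$, this point has type $A_5$,
$D_6$ or $E_7$ on $C$. The orders of $(a,b)$ along the line through $p$ and $q_j$
are then $(\ge1,1)$, $(1,\ge2)$ or $(\ge2,2)$, respectively. The equality $\mu=19$
reads
$$
\sum_{j=1}^t(\mu(q_j)-3)=6 .
$$
Its solutions are $3A_5$, $A_5+E_7$ and $2D_6$. We take the three lines to be
$xy(x-y)=0$. The orders of vanishing force $(a,b)$ to be proportional to
$(0,xy(x-y))$, $(0,xy^2)$ and $(xy,0)$, respectively. Rescaling $z$, we obtain
$C^*$, $C^\dagger$ and $C^\ddagger$.
\end{proof}

All three cases occur. For a regular function $g$ without zeros on
$\C\setminus\{0,1\}$, put
$$
U(g):=\{(x,z)\in\C^2\mid x\ne0,1,\ z^3\ne g(x)\}.
$$
The map
$$
(x,z)\longmapsto\bigl(x,\ \bar z\,g(x)\,|g(x)|^{-2/3}\bigr)
$$
is a diffeomorphism $U(g)\to U(g^2)$ that reverses the orientation. Setting $y=1$,
we have $U_{C^*}=U(x(x-1))$, so we get such a diffeomorphism $U_{C^*}\to V^*$.

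Next, $U_{C^\dagger}=U(x)$, and $(x,z)\mapsto(1/x,z/x)$ is an isomorphism
$U(x^2)\to U(x)$. So $U_{C^\dagger}$ has a self-diffeomorphism that reverses the
orientation. So does $U_{C^\ddagger}$, namely $(x,z)\mapsto(x,\bar zx/|x|)$.

\begin{lemma}\label{lem:Vstar}
If a proper homotopy equivalence $V^*\to V$ to a surface preserves the orientation,
then $V\cong V^*$. The surface $V^*$ is not isomorphic to the complement of an
$ADE$-sextic.
\end{lemma}

\begin{proof}
The affine surface $V^*$ is obtained from the Hirzebruch surface $\mathbb F_2$ by
removing the negative section, three fibres, and the trisection
$z^3=x^2y^2(x-y)^2$. The trisection has genus $1$, and has three ordinary cusps
tangent to these fibres. Resolve the cusps by nine blow-ups. Over each cusp there
is a principal $(-1)$-curve. It meets the trisection, carries a twig $[3]$, and is
joined to the negative section by a bridge $[2,2]$. This graph is regular.

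By Theorem~\ref{thm:extend}, the surface $V$ has a completion with the same graph
and the same $b_2$. Contract the nine corresponding curves. We obtain a surface with
$b_2=2$ that contains a smooth rational curve of square $0$ and a smooth rational
curve of square $-2$ meeting it once. This surface is $\mathbb F_2$. The trisection
misses the negative section, so it has an equation $z^3+az+b=0$ with $\deg a=4$ and
$\deg b=6$. At each of the three fibres, the orders of $(a,b)$ are $(\ge2,2)$. Hence
$a=0$, and in suitable coordinates $b=-x^2y^2(x-y)^2$. Thus $V\cong V^*$.

Suppose that $V^*\cong U_C$ for an $ADE$-sextic $C$. By
Proposition~\ref{prop:three}, the curve $C$ is one of $C^*$, $C^\dagger$,
$C^\ddagger$. By Theorem~\ref{thm:extend}, its graph is the one just described. But
only the graph of $C^*$ has a vertex of genus $1$, and its twigs are $[2,2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
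Equisingular deformation and complex conjugation do not change the diffeomorphism
type of the complement, and $V^*$ is diffeomorphic to $U_{C^*}$. So (iii) implies
(ii), which implies (i).

Let $f:U_C\to V$ be a proper homotopy equivalence. If it preserves the orientation,
Proposition~\ref{prop:plus} gives (iii). Otherwise $C$ is one of the three curves of
Proposition~\ref{prop:three}. For $C^\dagger$ and $C^\ddagger$, we compose $f$ with a
self-diffeomorphism that reverses the orientation, and apply
Proposition~\ref{prop:plus}. For $C^*$, we compose $f$ with the diffeomorphism
$V^*\to U_{C^*}$, and apply Lemma~\ref{lem:Vstar}.
\end{proof}

\section{The invariant $\Lambda_C$ and arithmetic Zariski pairs}\label{sec:examples}

\begin{lemma}\label{lem:iso}
Let $C$ and $C'$ be $ADE$-sextics with $U_C\cong U_{C'}$. Then
$\Lambda_C\cong\Lambda_{C'}$. If $C$ is irreducible or has only double points, then
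$C$ and $C'$ are projectively equivalent.
\end{lemma}

\begin{proof}
Choose a completion $Y$ of $U_C=U_{C'}$ that dominates the two planes by morphisms
$\pi$ and $\pi'$. Define $B$ and $B'$ on $Y$ as in \S\ref{sec:sextics}. The divisor
$\pi_*B'$ has degree $6$, is supported on $C$, and has coefficients at most $1$. So
it equals $C$. Then $B-B'$ is $\pi$-exceptional and numerically trivial, and hence
$B=B'$.

We have $B\equiv\pi^*C$ and $B'\equiv\pi'^*C'$ modulo $2$, and $Y$ is simply
connected. So the two double coverings of $U_C$ coincide. A birational map between
$K3$ surfaces is an isomorphism. Thus we get an isomorphism $X_C\to X_{C'}$ that
respects the involutions and the curves over $C$ and $C'$.

If $C$ has only double points, then all $\pi$-exceptional curves have coefficient
$\le0$ in $B$. So $\pi$ contracts no component of $C'$. The birational map
$\pi\circ\pi'^{-1}$ then contracts no curve, and it is linear. If $C$ is
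irreducible, then so is $C'$, because $H_1(U_{C'})$ is finite. Hemmig~\cite{Hem}
proved that irreducible plane curves of degree $\le7$ with isomorphic complements
are projectively equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Deformation does not change $\Lambda_C$. Neither does complex conjugation, as one
sees from the negative of the induced map on $H_2$. By Theorem~\ref{thm:A} and
Lemma~\ref{lem:iso}, it only remains to show that (iii) implies (ii).

Let $\gamma:\Lambda_{C'}\to\Lambda_C$ be an isomorphism, and put $\eta:=\gamma(h')$.
Then $\eta^2=2$, and $6\eta$ is a combination of all components of $\phi^{-1}(C)$
with positive coefficients. The class $\eta$ is non-negative on these components. It
is positive on every other curve of $X_C$, since such a curve meets $\phi^{-1}(C)$.
So $\eta$ is nef, and the curves orthogonal to it are those with classes in
$\gamma(\Phi_{C'})$.

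By~\cite{SD}, a nef class $\eta$ of square $2$ on a $K3$ surface has base points if
and only if $\eta=2e+\theta$, where $e^2=0$, $e\cdot\theta=1$ and $\theta$ is the
class of a $(-2)$-curve. Here $\theta$ would lie in $\gamma(\Phi_{C'})$, and
$\gamma^{-1}$ would give such a decomposition of $h'$, which is impossible. So
$|\eta|$ defines a double plane $\phi'':X_C\to\Pt$. Its branch curve $C''$ is an
$ADE$-sextic with the homological type of $C'$. By Theorem~\ref{thm:Deg}, it is
deformation equivalent to $C'$ or to $\overline{C'}$.

The action of the covering involution on homology is determined by the homological
type. It fixes $h$, acts on each Dynkin diagram by the opposition involution, and is
$-1$ on the orthogonal complement. Since $\gamma$ is equivariant, the involutions of
$\phi$ and $\phi''$ agree on $H_2(X_C)$. By the Torelli theorem they are equal.

Now $\phi''^{-1}(C'')$ is the union of the fixed curves and the curves orthogonal to
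$\eta$. So it is contained in $\phi^{-1}(C)$. Both have as many components as
$\phi'^{-1}(C')$, and hence they coincide. Thus $U_{C''}\cong U_C$, and (ii) follows.
\end{proof}

\begin{example}
The last assertion of Theorem~\ref{thm:C} needs its hypothesis. For binary forms
$a,b,c$ in $x,y$ of degrees $2,3,2$, put
$$
C_{a,b,c}:=\{yz\,(c\,z^2+b\,z+a\,y^2)=0\}.
$$
The map $(x:y:z)\mapsto(xz:yz:y^2)$ identifies the complements of $C_{a,b,c}$ and
$C_{c,b,a}$. For $c=x^2$ and general $a,b$, these sextics have the types
$D_6+D_5+3A_1$ and $D_6+D_4+A_3+A_1$.
\end{example}

An $ADE$-sextic with $\mu=19$ is called \emph{maximizing}. Its deformation class is a
single orbit of $\mathit{PGL}_3(\C)$, and contains a curve defined over a number
field. Its \emph{field of moduli} is the number field fixed by the automorphisms of
$\C$ that preserve this orbit. Its conjugates, up to projective equivalence,
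correspond to the embeddings of this field into $\C$. Theorems~\ref{thm:A}
and~\ref{thm:C} therefore give the following.

\begin{corollary}\label{cor:arith}
Let $C$ be a maximizing sextic.
\begin{itemize}
\item[(1)] Unless $C$ is projectively equivalent to $C^*$, every surface properly
homotopy equivalent to $U_C$ is isomorphic to $U_C$ or to $U_{\overline C}$.
\item[(2)] Suppose that $C$ is irreducible or has only double points. Then the proper
homotopy types of the complements of the conjugates of $C$ correspond bijectively to
the archimedean places of its field of moduli. Conjugates that belong to distinct
places form arithmetic Zariski pairs.
\end{itemize}
\end{corollary}

\begin{example}
There are two sextics $C_\pm$ of type $A_{19}$. They are conjugate over
$\Q(\sqrt5)$ by~\cite{ACC1}, and $N_{C_+}\cong N_{C_-}$ by \cite[Example~4.5]{Sh1}.
By Corollary~\ref{cor:arith}, their complements are not properly homotopy equivalent.

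Both complements have fundamental group $\Z/6\Z$ (see~\cite{AD}), and they have the
homotopy types of finite $2$-complexes with the same Euler characteristic. By a
theorem of Dyer and Sieradski~\cite{DS}, they are homotopy equivalent; this
application is due to Degtyarev~\cite{Deg2}. So the word ``properly'' cannot be
removed from Theorems~\ref{thm:A} and~\ref{thm:C}.
\end{example}

\begin{example}
The two Eyral--Oka sextics of type $2E_6+A_5+A_2$ are irreducible, conjugate over
$\Q(\sqrt3)$, and not projectively equivalent. Artal Bartolo and
Cogolludo-Agust\'{\i}n~\cite{AC} proved that their complements have isomorphic
fundamental groups, and conjectured that the curves form an arithmetic Zariski pair.
Corollary~\ref{cor:arith} shows that they do.
\end{example}

\end{document}
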